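\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newcommand{\cO}{{\mathcal O}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\ez}{{\mathbf e}_z}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. (#2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{\Large Rational decay rates and a sharp collision threshold for weak solutions to a free boundary fluid-plate system}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

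\begin{abstract}
We consider the three-dimensional Navier-Stokes equations in a horizontally periodic layer whose moving upper wall is an undamped Kirchhoff plate. For the linear model with a fixed interface, Avalos and Bucci (2013) proved that smooth solutions decay like $1/t$. Our main result concerns the nonlinear free boundary problem and all of its Leray-Hopf weak solutions. If the initial energy does not exceed an explicit number $E_*$, independent of the viscosity, then the plate stays away from the bottom and the energy tends to zero. Moreover, for $0<\sigma\le1$ the energy norm is $O(t^{-\sigma})$ \emph{if and only if} the plate data belong to $B^{2+\sigma}_{2,\infty}\times B^{1+\sigma}_{2,\infty}$. In particular the rate $1/t$ holds for plate data in $H^3\times H^2$, with fluid data merely in $L^2$. The number $E_*$ cannot be increased: arbitrarily little above it there are solutions in which the plate hits the bottom in finite time, under no-slip conditions and without any external force. The proofs rest on boundary layer test fields, adapted to each frequency of the plate, and on a degree argument.
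\end{abstract}

\section{Introduction}

\subsection{The free boundary model: functional setting, main results}

This paper asks whether the viscosity of a fluid, acting alone, brings to rest an elastic plate which bounds it, and how fast. Avalos and Bucci \cite{AB} answered this question for a Kirchhoff plate when the fluid equations are linear and the interface is frozen. Here both simplifications are removed.

Let $\Omega=(\mathbb R/2\pi\mathbb Z)^2$. The plate is the graph of a function $h(t,x)>0$, and the fluid fills
\[
\cO=\cO(t)=\{(x,z):x\in\Omega,\ 0<z<h(t,x)\}.
\]
Given a rotational inertia parameter $\rho>0$ and a viscosity $\mu>0$, the model reads
\begin{subequations}\label{model}
\begin{align}
&h_{tt}-\rho\Delta h_{tt}+\Delta^2h=-\ez\cdot\mathsf T|_{z=h}\,(-\nabla h,1)&&\text{in }\Omega,\\
&u_t+u\cdot\nabla u-\mu\Delta u+\nabla p=0,\qquad \dv u=0&&\text{in }\cO(t),\\
&u=0&&\text{on }z=0,\\
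&u=h_t\,\ez&&\text{on }z=h,
\end{align}
\end{subequations}
with $[h,h_t,u]=[h_0,h_1,u_0]$ at $t=0$. Here $\ez=(0,0,1)$ and $\mathsf T=\mu(\nabla u+\nabla u^T)-pI$. The mean value $L>0$ of $h$ is conserved, and the rest state is $[L,0,0]$.

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the pairing of $L^2(\Omega)$, and add the subscript $\cO$ for those of $L^2(\cO(t))$. With $P=I-\rho\Delta$, set
\[
E(t)=\tfrac12\big(\|\Delta h\|^2+\|P^{1/2}h_t\|^2+\|u\|_\cO^2\big),\qquad D(t)=\|\nabla u\|_\cO .
\]
A pair $(\psi,\phi)$ is called \emph{admissible} (for $h$) if $\psi$ is a divergence free field on $\Omega\times\mathbb R$ which vanishes for $z<0$ and equals $\phi(x)\ez$ for $z>h(x)$. This forces $\phi$ to have zero mean. The data have \emph{finite energy} if $h_0\in H^2(\Omega)$ is positive with mean $L$, $h_1\in H^1(\Omega)$, $u_0\in L^2_{\rm loc}$, and $(u_0,h_1)$ is admissible for $h_0$.

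\begin{definition}\label{d:weak}
A (Leray-Hopf) \emph{weak solution} on $[0,T)$ is a pair $(h,u)$ with the following properties.

(i) $h\in L^\infty_tH^2\cap W^{1,\infty}_tH^1$ is positive and $h(0)=h_0$. The field $u$ is locally in $L^\infty_tL^2\cap L^2_tH^1$ on $[0,T)\times\Omega\times\mathbb R$, and $(u,h_t)$ is admissible for a.e.\ $t$.

(ii) For every \emph{test pair}, that is, every time dependent admissible pair with $\phi$ smooth and $\psi$ locally in $L^4_tH^1\cap H^1_tL^2$,
\begin{gather}
\frac{d}{dt}\big[(u,\psi)_\cO+(Ph_t,\phi)\big]=\cF(\psi)+(Ph_t,\phi_t)-(\Delta h,\Delta\phi),\label{weak}\\
\cF(\psi):=(u,\psi_t+u\cdot\nabla\psi)_\cO-\mu(\nabla u,\nabla\psi)_\cO ,\notag
\end{gather}
and the bracket takes the initial value given by the data.

(iii) For $s=0$ and for a.e.\ $s>0$,
\begin{equation}\label{energy}
E(t)+\mu\int_s^tD^2\le E(s)\qquad\text{for a.e. }t>s .
\end{equation}
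\end{definition}

The transposed gradient is absent from $\cF$ because its contribution vanishes on admissible pairs \cite{CDEG}. After changing $E$ on a null set we may assume that \eqref{energy} holds for all $0\le s\le t$.

The Cauchy-Schwarz inequality for the Fourier series of $h$ gives
\begin{equation}\label{gap}
\min_\Omega h(t)\ge L\Big(1-\sqrt{E(t)/E_*}\Big),\qquad
E_*:=2\pi^2L^2\Big(\sum_{k\in\mathbb Z^2\setminus\{0\}}|k|^{-4}\Big)^{-1}.
\end{equation}
Thus every weak solution with $E(0)\le E_*$ satisfies $\inf h>0$. Indeed, either $D\equiv0$ and $h\equiv h_0$, or $E(t_1)<E_*$ for some $t_1<T$, while $h$ is continuous and positive on $[0,t_1]\times\Omega$.

Existence up to contact is a result of a known kind \cite{CDEG,G}. We include a proof because (iii) requires strong convergence of the plate energy, which the dissipation does not supply when $\rho>0$.

\begin{theorem}[\textbf{Existence}]\label{t:exist}
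For all finite energy data there is a weak solution on some interval $[0,T)$, where either $T=\infty$ or $\min h(t)\to0$ as $t\to T$. In particular, $T=\infty$ if $E(0)\le E_*$.
\end{theorem}

Throughout, $N,M,K,n$ denote numbers in $\{1,2,4,\dots\}$, and $\Pi_N$ is the projection onto the Fourier modes $N\le|k|<2N$. Recall that $f\in B^s_{2,\infty}(\Omega)$ means $\|\Pi_Nf\|=O(N^{-s})$, so that $H^s\subset B^s_{2,\infty}\subset H^{s-\epsilon}$.

\begin{theorem}[\textbf{Main result: Strong stability and exact rational decay rates}]\label{t:main}
Let $(h,u)$ be a weak solution on $[0,\infty)$ with $E(0)\le E_*$ or, more generally, with arbitrary energy and $\inf h>0$. Then $E(t)\to0$ as $t\to\infty$. Moreover, for each $\sigma\in(0,1]$,
\begin{equation}\label{iff}
E(t)^{1/2}=O(t^{-\sigma})\quad\Longleftrightarrow\quad[h_0,h_1]\in B^{2+\sigma}_{2,\infty}(\Omega)\times B^{1+\sigma}_{2,\infty}(\Omega).
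\end{equation}
In particular, $E(t)^{1/2}=O(1/t)$ whenever $[h_0,h_1]\in H^3(\Omega)\times H^2(\Omega)$.
\end{theorem}

No uniqueness or additional regularity of the solution is assumed, and $u_0$ has no influence on the exponent. The implied constant may depend on the solution.

The bound \eqref{gap} ignores the fluid, and one might expect the resistance of a thin viscous film to prevent contact at all energies. It does not.

\begin{theorem}[\textbf{Collision above the threshold}]\label{t:coll}
Let $\rho,\mu,L>0$ and $E_1>E_*$. There are $T<\infty$ and a weak solution on $[0,T)$ such that
\[
E(0)<E_1\qquad\text{and}\qquad\lim_{t\to T}h(t,0)=0 .
\]
The pair $[h,h_t]$ belongs to $L^\infty(0,T;H^s\times H^{s-1})$ for every $s<9/4$. The plate arrives with nonzero speed, in the sense that $\min h(t)\ge T-t$.
\end{theorem}

Hence $E_*$ is exactly the largest energy up to which every weak solution avoids contact and relaxes.

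\subsection{Background and remarks on the proofs}

For the Stokes system coupled to a clamped plate across a fixed interface, the decay is exponential when $\rho=0$; see Chueshov and Ryzhkova \cite{CR}, and also \cite{AB0}. When $\rho>0$, Avalos and Bucci \cite{AB} obtained the rate $1/t$ for data in the domain of the generator, which have regularity $H^3\times H^2\times H^2$. Their tool is the resolvent criterion of Borichev and Tomilov \cite{BT}, which is confined to linear semigroups.

For a moving interface, weak solutions up to contact were constructed in \cite{CDEG,G,LR,MS}. Bukal, Kukavica, Li and Muha \cite{BKLM1} obtained global weak solutions without contact when the energy is bounded by a multiple of the squared mean height; \eqref{gap} is an observation of the same kind. The decay result closest to ours is due to the same authors \cite{BKLM2}. It is an a priori estimate of exponential decay for small smooth solutions, and it requires structural damping in the plate. Without damping, strong solutions are known locally in time for a beam with rotational inertia \cite{GHL} and for three-dimensional flows with $\rho=0$ \cite{BMSS}.

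As for contact, in two dimensions it was excluded by Grandmont and Hillairet \cite{GH} for a damped beam, and by Liu \cite{Liu} for an undamped beam with $\rho=0$, a case left open in \cite{GH,SS}. Contact is known to occur for rough rigid bodies under gravity \cite{GVH}, and for a damped beam under Navier slip conditions with prescribed flux and pressure data \cite{TW}. We know of no earlier example for an undamped plate with no-slip conditions and no force.

Both of our main theorems come from the weakness of the coupling. At frequency $k$ the plate oscillates at a rate of order $|k|$, while the fluid damps it only at a rate of order $1/|k|$. There is thus no smoothing and no uniform stability, and one must rule out that the nonlinear terms carry energy to ever higher frequencies. A further difficulty is that a graph of finite energy need not be Lipschitz. We test the weak formulation, one dyadic block at a time, with fields supported in a thin layer under the plate. A first family of fields loses a logarithm, but suffices to show that the slope of the plate tends to zero. A second family isolates the damping. It is built from the Stokes flow under a tilted plane, in the spirit of the paralinearization of the Dirichlet-Neumann operator \cite{AM}. No estimate on the fluid beyond the energy inequality is used.

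For Theorem~\ref{t:coll} we let the elastic waves focus into a $C^{1,1/4}$ tip at the instant of impact. That such a tip meets a finite drag is the mechanism found for rigid bodies in \cite{GVH}. The new point is to show that a deformable plate can reach this shape against the fluid pressure.

Three limitations should be stated. We work with periodic conditions, as in \cite{GH,Liu,BKLM2}, and do not treat the clamped plate of \cite{AB}. Theorem~\ref{t:coll} produces a colliding Leray-Hopf solution and does not assert uniqueness for its data. Whether $C^\infty$ data can lead to collision remains open.

\section{Frequency analysis of the fluid force}

\subsection{Preliminaries}

Let $S_N$ be the projection onto the modes $|k|<2N$, and put $h_N=S_Nh$. An \emph{$n$-solution} is defined like a weak solution, except that $h=S_nh$ and \eqref{weak} is required only when $\phi=S_n\phi$. In this section $(h,u)$ is a weak solution or an $n$-solution with $E\le E_0$ and $h\ge h_->0$. Constants depend on $\rho,\mu,L,E_0$ and, unless otherwise stated, on $h_-$. Pointwise statements in time hold at the initial time and outside a null set, and suprema in time are essential suprema. We fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$.

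Set
\[
Z=P^{1/2}h_t-i\Delta h,\qquad X_N=\|\Pi_NZ\|,\qquad\delta=\sum_NX_N,\qquad\omega=-\Delta P^{-1/2}.
\]
Then $2E=\|u\|_\cO^2+\sum X_N^2$, and the symbol of $\omega$ is comparable to $|k|$. By Cauchy-Schwarz on the Fourier side,
\begin{equation}\label{bern}
\|\Pi_Mh\|_{L^\infty}\lesssim M^{-1}X_M,\qquad\|\nabla^j\nabla_{t,x}\Pi_Mh\|_{L^\infty}\lesssim M^jX_M\quad(j\ge0).
\end{equation}
We shall also use
\begin{equation}\label{sob}
\Big\|\sup_{0<z<h}|u|\Big\|\lesssim D,\qquad\|u\|_{L^4(\cO)}^2\lesssim1+D^{3/2},\qquad\|u\|_{L^4(\cO)}\lesssim D,
\end{equation}
where only the last constant depends on $h_-$. The first bound follows by integration in $z$. The second is the Gagliardo-Nirenberg inequality in a fixed slab $B=\Omega\times(0,H)\supset\cO$, where $\|u\|_{L^2(B)}\lesssim1$ and $\|u\|_{H^1(B)}\lesssim1+D$. For the third, $\nabla h$ is bounded in $L^{12}$, so $u(x,h(x)y)$ has norm $\lesssim D$ in $W^{1,12/7}(\Omega\times(0,1))\subset L^4$. In particular, with a constant independent of $h_-$,
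\begin{equation}\label{Fbound}
|\cF(\psi)|\lesssim(1+D^{3/2})\big(\|\psi_t\|_\cO+\|\nabla\psi\|_\cO\big).
\end{equation}

Let $\Pi$ be $\Pi_N$ or a finite sum of such projections. Suppose that test pairs $(\psi,\phi)$ are given, with $\psi$ depending linearly on the time independent real function $\phi=\Pi\phi$. Define $a(t)$ and $f(t)$ in the range of $\Pi$, and then $Y$, by
\begin{equation}\label{afY}
(a,\phi)=(u,\psi)_\cO,\qquad(f,\phi)=\cF(\psi),\qquad Y=\Pi Z+P^{-1/2}a .
\end{equation}
Equation \eqref{weak} says that $(P\Pi h_t+a)_t+\Delta^2\Pi h=f$. Hence $Y$ is absolutely continuous and
\begin{equation}\label{Yeq}
Y_t=i\omega\Pi Z+P^{-1/2}f=i\omega Y+P^{-1/2}(f-i\omega a).
\end{equation}
If a scalar function $\zeta(t,x,z)$ vanishes for $z\le0$ and equals $1$ for $z\ge h$, an admissible choice of $\psi$ is
\begin{equation}\label{lift}
\cR_\zeta\phi=\big(q\,\partial_z\zeta,\ \zeta\phi-q\cdot\nabla_x\zeta\big),\qquad q=\nabla(-\Delta)^{-1}\phi .
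\end{equation}

\subsection{Estimates at finite energy}

By \eqref{bern},
\begin{equation}\label{lambda}
N\|h-h_N\|_{L^\infty}+\|\nabla_{t,x}h_N\|_{L^\infty}+N^{-1}\|\nabla\nabla_{t,x}h_N\|_{L^\infty}\le\lambda_N
\end{equation}
with $\lambda_N=C_0(1+\log N)^{1/2}$, where $C_0\ge1$ does not depend on $h_-$. If $\delta$ is bounded in time, we may instead take for $\lambda_N$ a constant $\ge1$. In either case let $\ell_N=\lambda_N/N$.

\begin{proposition}\label{p:crude}
(i) For $s<t$,
\begin{equation}\label{transfer}
|X_N(t)-X_N(s)|\le C\ell_N^{1/2}\Big(1+\int_s^t\big(D+\|u\|^2_{L^4(\cO)}\big)\Big).
\end{equation}
For those $N$ with $3\ell_N<h_-$, the constant $C$ does not depend on $h_-$.

(ii) For a weak solution on $[0,\infty)$, all $T\ge2$ and all $K$,
\begin{equation}\label{obs}
E(2T)\le\frac{CK\lambda_K}{T}\int_T^{2T}D^2+\sup_{[T,2T]}\sum_{N>K}X_N^2 .
\end{equation}
\end{proposition}

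\begin{proof}
Write $\ell=\ell_N$ and suppose that $3\ell<h_-$. For $\phi=\Pi_N\phi$ take $\psi=\cR_\zeta\phi$ with $\zeta=\chi\big(2+(z-h_N)/\ell\big)$. By \eqref{lambda}, $\zeta=1$ for $z\ge h$ and $\zeta=0$ for $z\le h-3\ell$, and
\[
|\nabla_{t,x,z}\zeta|\lesssim N,\qquad|\nabla_{x,z}\nabla_{t,x,z}\zeta|\lesssim N^2 .
\]
So within $\cO$ the field $\psi$ is supported in the layer $\{h-3\ell<z<h\}$, and
\[
|\psi|+N^{-1}\big(|\nabla\psi|+|\psi_t|\big)\lesssim N|q|+|\nabla q|+N^{-1}|\nabla^2q| .
\]
It follows that $\|\psi\|_\cO+N^{-1}(\|\nabla\psi\|_\cO+\|\psi_t\|_\cO)\lesssim\ell^{1/2}\|\phi\|$. By \eqref{sob}, the $L^2$ norm of $u$ on the layer is $\lesssim\ell^{1/2}D$. Therefore
\begin{equation}\label{af1}
\|a\|\lesssim\min\{\ell D,\ell^{1/2}\},\qquad\|f\|\lesssim N\ell^{1/2}\big(D+\|u\|^2_{L^4(\cO)}\big).
\end{equation}
The divergence theorem in $B$ gives $(h_t,\phi)=(\psi,\nabla u_3)_\cO$, whence also
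\begin{equation}\label{trace}
\|\Pi_Nh_t\|\lesssim\ell^{1/2}D .
\end{equation}
For the finitely many remaining $N$, the choice $\zeta=\chi(z/h_-)$ gives \eqref{af1} and \eqref{trace} with constants depending on $h_-$. Since $e^{it\omega}$ is unitary, (i) follows from \eqref{Yeq} and \eqref{af1}. (For an $n$-solution and $N>n$ there is nothing to prove.)

For (ii), the symbol of $\omega$ is bounded below on the nonzero modes. A computation on each mode then gives, uniformly in $N$,
\[
\|Y(t)\|^2\lesssim\int_0^1\|\re(e^{is\omega}Y(t))\|^2\,ds .
\]
By \eqref{Yeq}, \eqref{af1} and \eqref{sob}, for $0\le s\le1$ the function $e^{is\omega}Y(t)$ differs from $Y(t+s)$ by at most $C\ell^{1/2}\int_t^{t+1}(D+D^2)\lesssim\ell^{1/2}\|D\|_{L^2(t,t+1)}$. By \eqref{af1} and \eqref{trace}, $\|\re Y\|\lesssim N\ell^{1/2}D$. Consequently
\[
X_N(t)^2\lesssim N\lambda_N\Big(D(t)^2+\int_t^{t+1}D^2\Big).
\]
We sum over $N\le K$, add $\|u\|_\cO^2\lesssim D^2$, and average over $t\in[T,3T/2]$. As $E$ is nonincreasing, this proves \eqref{obs}.
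\end{proof}

\subsection{The effective damping}

Define
\[
\kappa_N=\frac1N+\sum_M\min\Big\{1,\frac MN\Big\}X_M,\qquad
g_N=N^{-1/2}\kappa_ND+N^{-1}\big(D+D^2+\delta E^{1/2}\big).
\]

\begin{proposition}\label{p:fine}
Let $(h,u)$ be a weak solution with $\delta(t)\le R$ for all $t$. Then for $s<t$, with constants depending also on $R$,
\begin{align}
X_N(t)&\lesssim X_N(s)+N^{-1}+\int_s^te^{-c(t-\tau)/N}g_N(\tau)\,d\tau,\label{forward}\\
X_N(s)&\lesssim X_N(t)+N^{-1}+\int_s^tg_N(\tau)\,d\tau\qquad\text{if }t-s\le2N.\label{backward}
\end{align}
\end{proposition}

\begin{proof}
Fix $N$ and a real $\phi=\Pi_N\phi$, and write $\kappa=\kappa_N$. Then $N^{-1}\le\kappa\lesssim1$. By \eqref{bern}, for $j\ge1$,
\begin{equation}\label{hb}
\begin{gathered}
\|\nabla_{t,x}h\|_{L^\infty}+\|\nabla h_N\|_{L^\infty}\lesssim\delta,\qquad
\|\nabla(h-h_N)\|_{L^\infty}+\|\nabla^2(h-h_N)\|\lesssim\kappa,\\
\|\nabla^{j+1}h_N\|_{L^\infty}\lesssim N^j\kappa,\qquad\|\nabla^j\partial_th_N\|_{L^\infty}\lesssim N^j .
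\end{gathered}
\end{equation}
We use the coordinates $(x,y)$, where $y=z-h(t,x)<0$. For $\xi\in\mathbb R^2$ let $\nabla^\xi=(\nabla_x-\xi\partial_y,\partial_y)$; the physical gradient is $\nabla^\xi$ with $\xi=\nabla h$. A prime denotes the horizontal part of a vector. We write $w=O_*(m)$ if
\[
\|w(\cdot,y)\|\lesssim m\,e^{cNy}\|\phi\|\qquad\text{for all }y<0 .
\]

\step{1}{Stokes flow under a tilted plane}
For constant $\xi$ and $k\neq0$ put
\[
d=\sqrt{(1+|\xi|^2)|k|^2-(k\cdot\xi)^2}\ \ge|k|,\qquad\nu=\frac{d+ik\cdot\xi}{1+|\xi|^2},\qquad\eta=(ik-\nu\xi,\nu).
\]
Then $\eta\cdot\eta=0$ and $\eta\cdot(-\xi,1)=d$. Define the real functions
\[
V(\xi;x,y)=\sum_k\hat\phi_k\Big(\ez-\frac\nu d\,y\,\eta\Big)e^{ik\cdot x+\nu y},\qquad
Q(\xi;x,y)=-2\sum_k\hat\phi_k\,\nu\,e^{ik\cdot x+\nu y},
\]
and $\Sigma_{ij}=\nabla^\xi_jV_i-Q\delta_{ij}$. Direct differentiation shows that
\begin{equation}\label{stokes}
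\nabla^\xi\cdot V=0,\qquad\sum_j\nabla^\xi_j\Sigma_{ij}=0,\qquad V|_{y=0}=\phi\,\ez .
\end{equation}
The field $v=V-(\xi\cdot V')\ez$ is divergence free in $(x,y)$. With $F=(-\Delta_x)^{-1}v_3$ and $G=\Delta_x^{-1}\nabla_x^\perp\cdot v'$ we therefore have
\[
v=(\nabla_x\partial_yF+\nabla_x^\perp G,\,-\Delta_xF),\qquad
F=(-\Delta)^{-1}\phi,\quad\partial_yF=G=0\quad\text{on }y=0 .
\]
These boundary values do not depend on $\xi$.

Let $W$ be any of $N^2F$, $NG$, $V$, $N^{-1}\Sigma$, and let $\xi$ range over a fixed ball centered at $0$ which contains the values of $\nabla h_N$. Plancherel's theorem in $x$ and Sobolev's embedding in $\xi$ give the first of the bounds
\begin{equation}\label{symb}
\sup_\xi|\partial_\xi^\beta\partial_{x,y}^\alpha W|=O_*(N^{|\alpha|}),\qquad
|\partial_\xi^\beta\partial_{x,y}^\alpha W|\lesssim N^{|\alpha|+1}e^{cNy}\|\phi\| .
\end{equation}
The second follows from Cauchy-Schwarz in $k$.

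\step{2}{The test field}
Let $\theta(y)=\chi(1+y/h_-)$. For a function $W(\xi;x,y)$ set
\[
W^\sharp(t,x,y)=\theta(y)\,W(\nabla h_N(t,x);x,y).
\]
Define, for $y<0$,
\[
\tilde v=\big(\nabla_x\partial_y(F^\sharp)+\nabla_x^\perp(G^\sharp),\,-\Delta_x(F^\sharp)\big),\qquad
\psi=\tilde v+(\nabla h\cdot\tilde v')\,\ez ,
\]
and $\psi=\phi\ez$ for $y>0$. The field $\tilde v$ is divergence free in $(x,y)$, equals $\phi\ez$ on $y=0$, and vanishes for $y\le-\frac34h_-$. Hence, in the physical variables, $(\psi,\phi)$ is admissible.

By \eqref{hb}, a spatial derivative which falls on $\theta$ or on the argument $\nabla h_N$ costs $N\kappa$ instead of $N$. A time derivative costs $N$. Thus \eqref{symb} yields
\[
\tilde v=O_*(1),\quad|\tilde v|\lesssim Ne^{cNy}\|\phi\|,\quad\partial_t\tilde v=O_*(N),\quad
\nabla_{x,y}\tilde v=(\nabla_{x,y}v)^\sharp+O_*(N\kappa).
\]
Differentiating the factor $\nabla h$ in $\psi$ produces two more terms. The pointwise bound on $\tilde v$ gives $\nabla h_t\cdot\tilde v'=O_*(N)$. Splitting $h=h_N+(h-h_N)$ and using \eqref{hb} gives $\nabla^2h\,\tilde v'=O_*(N\kappa)$. In all other places $\nabla h$ may be replaced by $\nabla h_N$, with an error smaller by the factor $\kappa$. Recalling \eqref{stokes} and the boundedness of $h_t$, we obtain for the derivatives in the physical variables
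\begin{equation}\label{psib}
\psi=O_*(1),\quad\psi_t=O_*(N),\quad\nabla\psi=(\nabla^\xi V)^\sharp+O_*(N\kappa),\quad\dv(\Sigma^\sharp)=O_*(N^2\kappa).
\end{equation}
In particular $\nabla\psi=O_*(N)$, and $(\psi,\phi)$ is a test pair.

\step{3}{The inertial terms}
Since $h$ is Lipschitz, the trace theorem gives $\|u(\cdot,y)\|_{L^4(\Omega)}\lesssim D$ for $-h_-<y<0$. Integrating \eqref{psib} in $y$ we get
\begin{equation}\label{inert}
\|a\|\lesssim\min\{D/N,1\},\qquad|(u,\psi_t+u\cdot\nabla\psi)_\cO|\lesssim(D+D^2)\|\phi\| .
\end{equation}

\step{4}{The viscous term}
By \eqref{psib} and $\dv u=0$,
\[
(\nabla u,\nabla\psi)_\cO=(\nabla u,\Sigma^\sharp)_\cO+O\big(N^{1/2}\kappa D\|\phi\|\big).
\]
Write $u=U+h_t\ez$. The field $U$ vanishes on the plate and $\partial_zU=\partial_zu$, so $\|U(\cdot,y)\|\le|y|^{1/2}D$. As $\Sigma^\sharp$ vanishes near the bottom, integration by parts gives
\[
|(\nabla U,\Sigma^\sharp)_\cO|\lesssim N^2\kappa D\|\phi\|\int_{-\infty}^0|y|^{1/2}e^{cNy}\,dy\lesssim N^{1/2}\kappa D\|\phi\| .
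\]
What remains is $\int_\Omega\nabla h_t\cdot\Gamma(\nabla h_N;x)\,dx$, where $\Gamma_j(\xi;x)=\int_{-\infty}^0\theta\,\Sigma_{3j}\,dy$ for $j=1,2$. By \eqref{symb} and \eqref{hb}, replacing $\nabla h_N$ by $0$ changes this integral by $O(\delta E^{1/2}\|\phi\|)$. The Fourier coefficients of $\Gamma(0;\cdot)$ are
\[
ik\,\hat\phi_k\int_{-\infty}^0\theta(y)(1-|k|y)e^{|k|y}\,dy=ik\,\hat\phi_k\Big(\frac2{|k|}+O(e^{-c|k|})\Big).
\]
Since $\|h_t\|\lesssim D$ by \eqref{sob}, we conclude from this and \eqref{inert} that
\begin{equation}\label{force}
\big\|f+2\mu(-\Delta)^{1/2}\Pi_Nh_t\big\|\lesssim Ng_N .
\end{equation}

\step{5}{Conclusion}
Let $\cL Y=i\omega Y-2\gamma\re Y$, where $\gamma=\mu(-\Delta)^{1/2}P^{-1}$. By \eqref{Yeq}, \eqref{inert} and \eqref{force},
\[
\|Y_t-\cL Y\|\lesssim g_N,\qquad\big|\,\|Y\|-X_N\big|\lesssim N^{-1}.
\]
On each Fourier mode of $(\re Y,\im Y)$, the operator $\cL$ acts by the matrix $\left(\begin{smallmatrix}-2\gamma&-\omega\\ \omega&0\end{smallmatrix}\right)$, with $\gamma\approx|k|^{-1}$ and $\omega\approx|k|$. All these matrices have eigenvalues with negative real part. For large $|k|$ they are uniformly diagonalizable, and the real part is $-\gamma$. Hence $\|e^{t\cL}\Pi_N\|\lesssim e^{-ct/N}$ for $t\ge0$. Since $i\omega$ is skew-adjoint, also $\|e^{-t\cL}\Pi_N\|\le e^{Ct/N}$. Duhamel's formula now gives \eqref{forward} and \eqref{backward}.
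\end{proof}

\section{Proof of Theorem \ref{t:main} (Main result)}

Constants may now depend on the solution and on $\sigma$. The right hand side of \eqref{iff} is the condition
\begin{equation}\label{data}
X_N(0)\lesssim N^{-\sigma}.
\end{equation}
By \eqref{energy} we have $\mu\int_s^\infty D^2\le E(s)$. In view of \eqref{sob}, estimate \eqref{transfer} therefore takes the form
\begin{equation}\label{tr2}
|X_N(t)-X_N(s)|\lesssim\ell_N^{1/2}\Big(1+\int_s^tD\Big).
\end{equation}

\step{1}{Strong stability}
For $j\ge0$ set
\[
d_j=\int_{2^j}^{2^{j+1}}D^2,\qquad\beta_j=2^{-j}+\sum_{i=0}^j2^{(i-j)/2}d_i .
\]
By Cauchy-Schwarz,
\[
\Big(1+\int_0^{2^{j+1}}D\Big)^2\lesssim\Big(1+\sum_{i\le j}2^{i/2}d_i^{1/2}\Big)^2\lesssim2^j\beta_j .
\]
We apply \eqref{obs} with $T=K=2^j$, and bound the frequencies $N>K$ by \eqref{tr2} with $s=0$. For $j\ge1$ this gives
\begin{equation}\label{rec}
E(2^{j+1})\lesssim\sqrt j\,\beta_j+\sum_{N>2^j}X_N(0)^2 .
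\end{equation}
Since $\sum d_j<\infty$, also $\sum\beta_j<\infty$, so $\liminf\sqrt j\,\beta_j=0$. As $E$ is nonincreasing, $E(t)\to0$.

\step{2}{The slope tends to zero}
Assume \eqref{data} for some $\sigma>0$, so that the last sum in \eqref{rec} is $O(4^{-\sigma j})$. Suppose that $\sum j^md_j<\infty$ for some $m\ge0$. Then $\sum j^m\beta_j<\infty$, and \eqref{rec} gives $\sum_{j\ge1} j^{m-1/2}E(2^{j+1})<\infty$. Since $E(2^{j+1})\ge\mu\sum_{i>j}d_i$, it follows that $\sum j^{m+1/2}d_j<\infty$. By induction, $E(t)=O((\log t)^{-m})$ for every $m$.

For $t\ge2$ we use $X_N\le(2E)^{1/2}$ when $N\le t^2$. When $N>t^2$ we use \eqref{tr2} and $\int_0^tD\lesssim t^{1/2}$. This yields
\[
\delta(t)\lesssim E(t)^{1/2}\log t+t^{-2\sigma}+t^{-1/2}\log t .
\]
On bounded intervals $\delta$ is bounded by \eqref{tr2}. Thus
\begin{equation}\label{delta}
\sup_t\delta(t)<\infty,\qquad\delta(t)\to0\quad\text{as }t\to\infty .
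\end{equation}
In particular, under \eqref{data}, Proposition~\ref{p:fine} applies and $\lambda_N$ can be taken constant.

\step{3}{Regularity implies decay}
Assume \eqref{data} with $\sigma\le1$, and let
\[
A(t_1)=1+\sup_N\sup_{0\le t\le t_1}N^\sigma X_N(t).
\]
We claim that, with a constant independent of $t_1$,
\begin{equation}\label{decay}
E(t)^{1/2}\lesssim A(t_1)(1+t)^{-\sigma}\qquad\text{for }0\le t\le t_1 .
\end{equation}
Indeed, for $4\le2T\le t_1$, \eqref{obs} gives $E(2T)\le CKT^{-1}E(T)+CA(t_1)^2K^{-2\sigma}$. If $T$ exceeds a fixed number, we can choose $K$ with $\frac1{16}<CK/T\le\frac18$. Since $2^{2\sigma}\le4$, we get
\[
(2T)^{2\sigma}E(2T)\le\tfrac12\,T^{2\sigma}E(T)+CA(t_1)^2 .
\]
Iteration proves \eqref{decay}.

\step{4}{Uniform regularity for $\sigma<1$}
Assume \eqref{data} with $0<\sigma<1$. On a bounded time interval, \eqref{tr2} gives $X_N\lesssim N^{-\sigma/2}$. Hence $\kappa_N\lesssim N^{-\sigma/2}$ and $\int g_N\lesssim N^{-(1+\sigma)/2}\le N^{-\sigma}$ there. By \eqref{forward}, $A(t_1)$ is finite for every $t_1$.

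Let $t_0<t\le t_1$ and $A=A(t_1)$; the constants below depend on neither $t_0$ nor $t_1$. On $[0,t_1]$ we have $\kappa_N\lesssim AN^{-\sigma}$. We use \eqref{forward} with $s=t_0$. The first term of $g_N$ is handled by Cauchy-Schwarz, and the others by $N^{\sigma-1}e^{-c(t-\tau)/N}\lesssim(1+t-\tau)^{\sigma-1}$. The result is
\begin{equation}\label{boot}
N^\sigma X_N(t)\lesssim A(t_0)+A\|D\|_{L^2(t_0,\infty)}+\int_{t_0}^t(1+t-\tau)^{\sigma-1}\big(D+\delta E^{1/2}\big)\,d\tau .
\end{equation}
The integral $\int_0^t(t-\tau)^{\sigma-1}\tau^{-\sigma}d\tau$ is a finite constant. So, by \eqref{decay}, the term $\delta E^{1/2}$ contributes at most $CA\sup_{\tau\ge t_0}\delta(\tau)$.

To treat the term $D$, we combine \eqref{decay} with $E\le E(0)$ to get
\[
\|D\|_{L^2(s,\infty)}\lesssim A^{1/2}(1+s)^{-\sigma/2}\qquad(s\le t_1).
\]
Summing over dyadic intervals gives $\int_0^tD\lesssim A^{1/2}(1+t)^{(1-\sigma)/2}$. Moreover $\int_0^t(1+s)^{2\sigma-2}ds\lesssim(1+t)^\sigma$. Splitting the integral at $t/2$, we find
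\[
\int_0^t(1+t-\tau)^{\sigma-1}D\,d\tau\lesssim(1+t)^{\sigma-1}\int_0^{t/2}D+(1+t)^{\sigma/2}\|D\|_{L^2(t/2,\infty)}\lesssim A^{1/2}.
\]
Thus \eqref{boot} becomes
\[
A\le CA(t_0)+CA^{1/2}+CA\Big(\|D\|_{L^2(t_0,\infty)}+\sup_{\tau\ge t_0}\delta(\tau)\Big).
\]
By \eqref{delta} we can fix $t_0$ so that the last term is at most $A/2$. Then $A(t_1)$ is bounded independently of $t_1$. Together with \eqref{decay}, this shows that
\begin{equation}\label{unif}
\sup_tX_N(t)\lesssim N^{-\sigma},\qquad E(t)^{1/2}\lesssim(1+t)^{-\sigma}.
\end{equation}

\step{5}{The converse for $\sigma<1$}
Assume now only that $E^{1/2}\lesssim(1+t)^{-\sigma}$, and choose $\sigma'$ with $\sigma/2<\sigma'<\min\{\sigma,1/2\}$. Since $\|D\|_{L^2(t+s,\infty)}\lesssim(1+s)^{-\sigma'}$, we have $\int_t^{t+2N}D\lesssim N^{1/2-\sigma'}$ uniformly in $t\ge0$. We apply \eqref{tr2}, with the logarithmic $\lambda_N$, between $t$ and a time in $(t+N,t+2N)$:
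\[
X_N(t)\lesssim N^{-\sigma}+\lambda_N^{1/2}N^{-\sigma'}\lesssim N^{-\sigma/2}.
\]
So $\delta$ is bounded and $\kappa_N\lesssim N^{-\sigma/2}$. Now \eqref{backward}, with $s=0$ and $t\in(N,2N)$, gives
\[
X_N(0)\lesssim N^{-\sigma}+N^{-(1+\sigma)/2}\int_0^{2N}D+N^{-1}\Big(1+\int_0^{2N}E^{1/2}\Big)\lesssim N^{-\sigma}.
\]
This proves \eqref{iff} for $\sigma<1$.

\step{6}{The endpoint $\sigma=1$}
By Steps 4 and 5, either side of \eqref{iff} with $\sigma=1$ implies \eqref{unif} with $\sigma=3/4$. It follows that $\kappa_N\lesssim N^{-3/4}$ and, by summation over dyadic intervals, that $D\in L^1(0,\infty)$. Also $\delta\le(2E)^{1/4}\sum X_N^{1/2}\lesssim E^{1/4}$, so that $\delta E^{1/2}\lesssim(1+t)^{-9/8}$. Hence $\int_0^\infty g_N\lesssim N^{-1}$, and Proposition~\ref{p:fine} gives
\[
\sup_tX_N(t)\lesssim X_N(0)+N^{-1},\qquad X_N(0)\lesssim E(N)^{1/2}+N^{-1}.
\]
The first estimate and Step 3 show that \eqref{data} implies the rate $1/t$. The second gives the converse. \qed

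\section{Proof of Theorem \ref{t:exist} (Existence)}

The approximation scheme of this section will also serve for Theorem~\ref{t:coll}. It combines a lifting below a fixed barrier, as in \cite{CDEG}, with a Piola transformed basis, as in \cite{LR}.

\subsection{The Galerkin system}

Let $I$ be a compact interval and let $b>0$ be smooth on $I\times\Omega$. Write $\cR=\cR_\zeta$ with $\zeta=\chi(z/b)$, so that $(\cR\phi,\phi)$ is admissible whenever $h>b$. For a field $v$ on $\Omega\times(0,1)$, extended by zero, the Piola transform
\[
(\cP_hv)(x,z)=\Big(\frac{v'}h,\ v_3+\frac{y\,\nabla h\cdot v'}h\Big)(x,y),\qquad y=z/h(x),
\]
preserves the divergence free condition. Choose smooth divergence free fields $\varphi_j$ with compact support in $\Omega\times(0,1)$, orthonormal in $L^2$, whose span is $C^1$-dense among all such fields. We take each $\varphi_j$ either even or odd under the reflection
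\begin{equation}\label{refl}
(v',v_3)(x,y)\mapsto(-v',v_3)(-x,y).
\end{equation}

A \emph{Galerkin solution} of order $(n,J)$ consists of $h=S_nh>b$, with mean $L$, and of
\[
u=\cR h_t+\sum_{j\le J}c_j(t)\,\cP_h\varphi_j ,
\]
such that
\[
(u_t+u\cdot\nabla u,\psi)_\cO+\mu(\nabla u,\nabla\psi)_\cO+(Ph_{tt},\phi)+(\Delta h,\Delta\phi)=0
\]
for the pairs $(\cR\phi,\phi)$, with $\phi=S_n\phi$ of zero mean, and $(\cP_h\varphi_j,0)$, with $j\le J$. The coefficient matrix of $(h_{tt},\dot c)$ is a positive definite Gram matrix. So this is a smooth ordinary differential equation for $(h,h_t,c)$ on the set $\{h>b\}$. Since $\cO(t)$ is transported by $u$, the Reynolds formula shows that \eqref{weak} holds for these pairs. Testing with $(u,h_t)$ gives \eqref{energy} with equality.

\begin{lemma}\label{l:comp}
Let $(h^m,u^m)$ be a sequence on $I$ with bounded energies and $h^m>b$. Suppose that it consists of either

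(a) Galerkin solutions with $n$ fixed and $J\to\infty$, or

(b) $n_m$-solutions with $n_m\to\infty$, such that $\sup_m\sup_I\sum_{N>K}(X^m_N)^2\to0$ as $K\to\infty$.

\noindent Then along a subsequence $h^m\to h$ in $C(I;H^2)\cap H^1(I;H^1)$ and $u^m\to u$ in $L^2(I\times B)$. The limit is an $n$-solution in case (a), and a weak solution in case (b), starting from almost any time in $I$. If the initial states converge strongly, it is also a solution with the limiting initial data.
\end{lemma}

\begin{proof}
The energy bound, the tail condition and the Arzel\`a-Ascoli theorem give $h^m\to h$ in $C(I;H^2)$. We may assume that $h^m_t$ and $u^m$ converge weakly in $L^2_tH^1$. The pair $(u,h_t)$ is then admissible. As in \cite{LR}, we get strong convergence by showing that the integrated kinetic energies converge.

Write $u^m=\cR h^m_t+\cP_{h^m}v^m$. The field $v^m$ is divergence free and vanishes at $y=0$ and $y=1$. It is bounded in $L^2_tW^{1,4/3}$, since $\nabla^2h^m$ is bounded in $L^\infty_tL^2$, $\nabla h^m$ in every $L^\infty_tL^p$ with $p<\infty$, and $u^m$ in $L^2_tH^1\subset L^2_tL^6$. The embedding $W^{1,4/3}\subset L^2$ is compact, and $\cP_{h^m}:L^2\to L^{6/5}$ is uniformly bounded. So, given $\epsilon>0$, there are $K$ and $J_0$ (with $K=n$ in case (a)) such that
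\[
\tilde u^m=\cR S_Kh_t^m+\sum_{j\le J_0}(v^m,\varphi_j)_{L^2}\,\cP_{h^m}\varphi_j
\]
is within $\epsilon$ of $u^m$ in $L^2_tL^{6/5}(B)$, and $S_Kh^m_t$ is within $\epsilon$ of $h_t^m$ in $L^2_tH^1$, for all $m$.

For fixed $j$ and a fixed trigonometric polynomial $\phi$ of zero mean, consider the momenta
\[
(u^m,\cP_{h^m}\varphi_j)_{\cO^m},\qquad(u^m,\cR\phi)_{\cO^m}+(Ph^m_t,\phi).
\]
The fields $\cP_{h^m}\varphi_j$ are bounded in $L^\infty_tH^1\cap W^{1,\infty}_tL^2$ and converge in $C_tL^2$. By \eqref{weak} and \eqref{Fbound}, the momenta are bounded in $W^{1,4/3}(I)$ for large $m$. Hence they converge uniformly to the momenta of $(h,u)$. The quantity $(u^m,\tilde u^m)_{\cO^m}+(Ph_t^m,S_Kh^m_t)$ is a finite combination of momenta, with coefficients that converge weakly in $L^2(I)$ along a subsequence. Its integral over $I$ therefore tends to that of $(u,\tilde u)_\cO+(Ph_t,S_Kh_t)$, where $\tilde u$ is the weak limit of $\tilde u^m$. Letting $\epsilon\to0$ we obtain
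\[
\int_I\big(\|u^m\|_{\cO^m}^2+\|P^{1/2}h_t^m\|^2\big)\to\int_I\big(\|u\|_\cO^2+\|P^{1/2}h_t\|^2\big).
\]
This proves the strong convergences. Along a further subsequence the energies converge a.e., and \eqref{energy} passes to the limit.

It is enough to check \eqref{weak} for smooth pairs of the form $\psi=\cR\phi+\psi_0$, where $\psi_0$ is supported away from the plate and the bottom. Indeed, any test pair is approximated by such pairs: replace $\psi$ by $(\alpha\psi',\psi_3)(t,x,\alpha(z-\epsilon))$ with $0<\epsilon\ll\alpha-1\ll1$, and mollify. This operation preserves the condition $\phi=S_n\phi$.

In case (b) we test with $(\cR S_{n_m}\phi+\psi_0,S_{n_m}\phi)$ and let $m\to\infty$. In case (a) we first pass to the limit for the pairs $(\cR\phi,\phi)$ and $(\cP_{h^m}\varphi_j,0)$. Here $h$ is a trigonometric polynomial with Lipschitz coefficients, so $\cP_h^{-1}\psi_0$ is a limit in $H^1(I;C^1)$ of finite sums $\sum\alpha_j(t)\varphi_j$. This gives \eqref{weak} for $(\psi_0,0)$.

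Finally, the bracket in \eqref{weak} takes its correct value at each Lebesgue point of $t\mapsto(u,h_t)\in L^2(B)\times H^1(\Omega)$. It does so at the initial time if the initial states converge.
\end{proof}

\subsection{Construction of the solution}

Take $b=\frac14\min h_0$. The energy bound gives
\[
\|h(t)-h(s)\|_{L^\infty}\lesssim\|h(t)-h(s)\|_{H^{3/2}}\lesssim|t-s|^{1/2}.
\]
So for large $n$ the Galerkin solutions with plate data $[S_nh_0,S_nh_1]$ and energy at most $E(0)+1$ satisfy $h\ge2b$ on an interval $[0,T_1]$. Here $T_1$ depends only on an upper bound for $E(0)$ and a lower bound for $\min h_0$.

By the dilation and mollification just described, $u_0-\cR h_1$ is the $L^2$ limit of smooth divergence free fields with compact support in $\{0<z<S_nh_0\}$. These are in turn limits of combinations of the $\cP_{S_nh_0}\varphi_j$. We choose the $c_j(0)$ accordingly. Lemma~\ref{l:comp}(a) yields $n$-solutions whose data converge strongly to $[h_0,h_1,u_0]$. By \eqref{transfer} they satisfy the tail condition, and Lemma~\ref{l:comp}(b) yields a weak solution on $[0,T_1)$.

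We restart from a time in $(T_1/2,T_1)$ outside a null set, and repeat. If the resulting times accumulate at $T<\infty$, then $\min h$ tends to zero along them. By uniform continuity, $\min h(t)\to0$ as $t\to T$. \qed

\section{Proof of Theorem \ref{t:coll} (Collision)}

We place the collision at time $0$ and work on $[-T,0)$, with $T\le1$. The fluid must be solved forward in time, whereas the plate will be given a terminal condition.

\step{1}{The shape at impact}
The function
\[
h_\flat(x)=L-L\Big(\sum_{k\ne0}|k|^{-4}\Big)^{-1}\sum_{k\neq0}|k|^{-4}\cos(k\cdot x)
\]
is even and nonnegative, has mean $L$, and vanishes at $0$. It lies in $H^s$ for $s<3$, and $\frac12\|\Delta h_\flat\|^2=E_*$. Let $r(x)=(2-\cos x_1-\cos x_2)^{1/2}$, which is comparable to $|x|$ on $[-\pi,\pi]^2$. Set
\[
h_*=(1-\epsilon)h_\flat+\epsilon\,c\,r^{5/4},
\]
where $c\,r^{5/4}$ has mean $L$. Then $h_*\in H^s$ for all $s<9/4$, and $h_*(0)=0$. Fix $\epsilon,\eta\in(0,1)$ so small that
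\[
E_0:=\tfrac12\big(\|\Delta h_*\|+2\eta\big)^2<E_1 ,
\]
and fix $c_0\in(0,1]$ with $h_*\ge4c_0r^{5/4}$. Our barrier is
\[
b(t,x)=c_0\big(|t|^{8/5}+r^2\big)^{5/8}\qquad(-1\le t<0).
\]
It satisfies $c_0r^{5/4}\le b\le\frac14h_*+|t|$ and $|\nabla_{t,x}b|+b\,|\nabla_x\nabla_{t,x}b|\lesssim1$.

\step{2}{The lifting is bounded up to contact}
For even $\phi$ of zero mean we claim that, uniformly in $t\in[-1,0)$,
\begin{equation}\label{Rb}
\|\cR\phi\|_{L^2(B)}\lesssim\|\phi\|,\qquad\|\nabla\cR\phi\|_{L^2(B)}+\|\partial_t\cR\phi\|_{L^2(B)}\lesssim\|\phi\|_{H^1}.
\end{equation}
By \eqref{lift} and the bounds on $b$,
\[
|\cR\phi|\lesssim|\phi|+\mathbf 1_{z<b}\frac{|q|}b,\qquad
|\nabla\cR\phi|+|\partial_t\cR\phi|\lesssim|\nabla\phi|+\mathbf 1_{z<b}\Big(\frac{|q|}{b^2}+\frac{|\nabla q|}b\Big).
\]
Since $r^{-5/4}\in L^{3/2}(\Omega)$ and $H^1\subset L^6$, we have $\int|q|^2/b\lesssim\|\phi\|^2$ and $\int|\nabla q|^2/b\lesssim\|\phi\|_{H^1}^2$. The field $q$ is odd, so $q(0)=0$. As $H^2\subset C^{0,9/10}$,
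\[
\int_\Omega\frac{|q|^2}{b^3}\lesssim\|\phi\|_{H^1}^2\int_\Omega r^{9/5-15/4}\lesssim\|\phi\|^2_{H^1},
\]
because $15/4-9/5<2$. This proves \eqref{Rb}.

\step{3}{Comparison with the free plate}
Let $g$ be a real even trigonometric polynomial of zero mean with $\|P^{1/2}g\|\le\eta$. Let $h^0$ solve $Ph^0_{tt}+\Delta^2h^0=0$ with $[h^0,h^0_t]=[h_*,g]$ at $t=0$, and put
\[
Y^0(t)=P^{1/2}h^0_t-i\Delta h^0=e^{it\omega}Y^0(0).
\]
Consider a Galerkin solution of order $(n,J)$ on $[-T,\tau]$, $\tau<0$, with $E\le E_0$. Assume that it is \emph{symmetric}: $h$ is even and $u$ is invariant under \eqref{refl}. Define $a,f,Y$ by \eqref{afY} with $\Pi=\sum_{N\le n}\Pi_N$ and $\psi=\cR\phi$. We claim that the terminal condition
\begin{equation}\label{term}
Y(\tau)=S_nY^0(\tau)
\end{equation}
implies, on $[-T,\tau]$,
\begin{equation}\label{close}
\|Y-S_nY^0\|\le C_1|t|^{1/4},\qquad\|h-S_nh^0\|_{L^\infty}\le C_1|t| ,
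\end{equation}
where $C_1$ does not depend on $g,T,\tau,n,J$.

By symmetry $a$ and $f$ are even. Hence \eqref{Rb} and \eqref{Fbound} give
\begin{equation}\label{af2}
\|a\|\lesssim1,\qquad\int_t^\tau\|P^{-1/2}f\|\lesssim\int_t^\tau(1+D^{3/2})\lesssim|t|^{1/4}.
\end{equation}
The operator $\omega P^{-1/2}$ is bounded, so the first estimate in \eqref{close} follows from Duhamel's formula for \eqref{Yeq}. The imaginary part of that formula is
\[
\Delta(h-S_nh^0)(t)=\int_t^\tau\Big[\sin\big((t-s)\omega\big)P^{-1/2}f(s)-\cos\big((t-s)\omega\big)\,\omega P^{-1/2}a(s)\Big]ds .
\]
On functions of zero mean, $\Delta^{-1}$ maps $L^2$ to $L^\infty$. Between the same spaces $\Delta^{-1}\sin(s\omega)$ has norm $\lesssim|s|^{3/4}$, since its symbol is $\lesssim|s|^{3/4}|k|^{-5/4}$. With \eqref{af2}, this gives the second estimate.

\step{4}{Choice of the impact velocity}
Because $H^1(\Omega)$ does not embed in $L^\infty(\Omega)$, we can make $g(0)$ as negative as we wish while keeping $\|P^{1/2}g\|\le\eta$. A multiple of $\sum_{0<|k|\le K}|k|^{-2}\cos(k\cdot x)$, with $K$ large, will do. We choose $g(0)=-2(C_1+3)$.

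Since $h_*\in H^s$ for some $s>2$, the function $h^0_t$ is continuous. Thus $h^0_t\le-(C_1+3)$ near $(t,x)=(0,0)$. Away from $x=0$, the function $h_*$ has a positive lower bound. We can therefore fix $T$ so small that $C_1T^{1/4}<\eta$ and
\[
h^0\ge\tfrac12h_*+(C_1+3)|t|\qquad\text{on }[-T,0]\times\Omega .
\]
By \eqref{bern} applied to $h^0$, we have $\sup_t\|h^0-S_nh^0\|_{L^\infty}=o(1/n)$. From now on $n$ is so large that this quantity is at most $1/n$, and $1/n<T$. For $t\le-1/n$, estimate \eqref{close} then implies
\begin{equation}\label{above}
h\ge\tfrac12h_*+2|t|\ge2b .
\end{equation}

\step{5}{Solving the terminal condition}
Fix $n$ and $J$. Let $\mathcal X$ be the finite dimensional space of complex even functions $w=S_nw$ of zero mean. To $w\in\mathcal X$ we attach a state at time $-T$ with $Y(-T)=w$, as follows. The height has mean $L$ and solves $-\Delta h=\im w$. Provided that $h>b(-T)$, we take all $c_j=0$ and determine $h_t$ from
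\[
(Ph_t,\phi)+(\cR h_t,\cR\phi)_\cO=(\re w,P^{1/2}\phi)\qquad\text{for all }\phi=\Pi\phi .
\]
This state depends continuously on $w$. The choice $\phi=h_t$ shows that $2E(-T)\le\|w\|^2$. The state is symmetric and, by uniqueness, so is the Galerkin solution which issues from it.

Let $\mathcal U$ be the set of all $(\tau,w)\in[-T,-1/n]\times\mathcal X$ such that $\|w-S_nY^0(-T)\|<\eta$ and this solution exists, with $h>b$, on $[-T,\tau]$. On $\mathcal U$ we have $\|w\|\le\|\Delta h_*\|+2\eta$, hence $E\le E_0$. The set $\mathcal U$ is relatively open, and the map
\[
\Theta:\mathcal U\to\mathcal X,\qquad\Theta(\tau,w)=Y(\tau)-S_nY^0(\tau),
\]
is continuous. At a zero of $\Theta$, Steps 3 and 4 apply. Thus $\|w-S_nY^0(-T)\|\le C_1T^{1/4}<\eta$, and the trajectory stays in the compact part $\{h\ge2b,\ E\le E_0\}$ of the domain of the differential equation. By continuous dependence, the zero set of $\Theta$ is a compact subset of $\mathcal U$.

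We now use the homotopy invariance of the Brouwer degree in its general form \cite{Ll}. It states that, for a continuous map with compact zero set on a relatively open subset of $[\tau_0,\tau_1]\times\mathbb R^d$, with values in $\mathbb R^d$, the degree on the slice at $\tau$ does not depend on $\tau$. At $\tau=-T$ we have $\Theta=w-S_nY^0(-T)$. Its zero belongs to the slice, because $S_nh^0(-T)>b(-T)$. So the degree is $1$, and $\Theta$ has a zero with $\tau=-1/n$.

We have obtained Galerkin solutions on $[-T,-1/n]$ which satisfy $E\le E_0$, \eqref{close} and \eqref{above}. By \eqref{close} and \eqref{af2} they also satisfy
\begin{equation}\label{tail1}
X_N(t)\le\|\Pi_NY^0(0)\|+C_1|t|^{1/4}+CN^{-1}.
\end{equation}

\step{6}{Passage to the limit}
For fixed $n$ the initial states lie in a compact finite dimensional set. Letting $J\to\infty$, Lemma~\ref{l:comp}(a) gives an $n$-solution on $[-T,-1/n]$. It satisfies $E\le E_0$, \eqref{above}, \eqref{tail1} and the second estimate in \eqref{close}.

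Let $N\le n$ be such that $3\ell_N<T$, and pick $t_N\in(-3\ell_N,-2\ell_N)$ outside the exceptional null set. Note that $t_N<-1/n$. On $[-T,t_N]$ we have $h\ge2|t_N|>3\ell_N$. So \eqref{transfer} holds there with a constant independent of the gap, and the integral in it is bounded thanks to the second estimate in \eqref{sob}. We use \eqref{tail1} for $t\ge t_N$, and \eqref{transfer} between $t$ and $t_N$ for $t<t_N$. This gives
\[
\sup_{[-T,-1/n]}X_N\le\|\Pi_NY^0(0)\|+C\ell_N^{1/4},
\]
with $C$ independent of $n$ and $N$. The same bound is trivial for the other values of $N$. Hence the $n$-solutions are uniformly bounded in $H^s\times H^{s-1}$ for each $s<9/4$, and they satisfy the tail condition of Lemma~\ref{l:comp}(b).

We apply that lemma on each interval $[-T,t_1]$ with $t_1<0$, and extract a diagonal subsequence. For almost every $t_0\in(-T,0)$ the limit is a weak solution on $[t_0,0)$, with finite energy data at $t_0$ and $E\le E_0<E_1$. It has the stated regularity, and
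\[
h\ge2|t|,\qquad\|h(t)-h^0(t)\|_{L^\infty}\le C_1|t| .
\]
In particular $h(t)\to h_*$ uniformly as $t\to0$, and $h_*(0)=0$. A translation in time completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{AM} T.~Alazard, G.~M\'etivier, Paralinearization of the Dirichlet to Neumann operator, and regularity of three-dimensional water waves, \emph{Comm. Partial Differential Equations} 34 (2009).

\bibitem{AB} G.~Avalos, F.~Bucci, Spectral analysis and rational decay rates of strong solutions to a fluid-structure PDE system, arXiv:1312.4812 (2013).

\bibitem{AB0} G.~Avalos, F.~Bucci, Exponential decay properties of a mathematical model for a certain fluid-structure interaction, arXiv:1403.6281 (2014).

\bibitem{BT} A.~Borichev, Y.~Tomilov, Optimal polynomial decay of functions and operator semigroups, \emph{Math. Ann.} 347 (2010).

\bibitem{BMSS} D.~Breit, P.~R.~Mensah, S.~Schwarzacher, P.~Su, Well-posedness theorems in fluid-structure interaction: perfectly elastic shells, arXiv:2605.14357 (2026).

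\bibitem{BKLM1} M.~Bukal, I.~Kukavica, L.~Li, B.~Muha, A global existence result on weak solutions for the 3D Navier-Stokes-plate system with no contact (2026).

\bibitem{BKLM2} M.~Bukal, I.~Kukavica, L.~Li, B.~Muha, Exponential decay of solutions to a fluid-plate model with small initial data, arXiv:2607.23756 (2026).

\bibitem{CDEG} A.~Chambolle, B.~Desjardins, M.~J.~Esteban, C.~Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{J. Math. Fluid Mech.} 7 (2005).

\bibitem{CR} I.~Chueshov, I.~Ryzhkova, A global attractor for a fluid-plate interaction model, \emph{Commun. Pure Appl. Anal.} 12 (2013).

\bibitem{GVH} D.~G\'erard-Varet, M.~Hillairet, Regularity issues in the problem of fluid structure interaction, \emph{Arch. Ration. Mech. Anal.} 195 (2010).

\bibitem{G} C.~Grandmont, Existence of weak solutions for the unsteady interaction of a viscous fluid with an elastic plate, \emph{SIAM J. Math. Anal.} 40 (2008).

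\bibitem{GH} C.~Grandmont, M.~Hillairet, Existence of global strong solutions to a beam-fluid interaction system, \emph{Arch. Ration. Mech. Anal.} 220 (2016).

\bibitem{GHL} C.~Grandmont, M.~Hillairet, J.~Lequeurre, Existence of local strong solutions to fluid-beam and fluid-rod interaction systems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 36 (2019).

\bibitem{LR} D.~Lengeler, M.~R\r{u}\v{z}i\v{c}ka, Weak solutions for an incompressible Newtonian fluid interacting with a Koiter type shell, \emph{Arch. Ration. Mech. Anal.} 211 (2014).

\bibitem{Liu} Y.~Liu, Global strong solutions without contact for a viscous fluid interacting with a purely elastic beam, arXiv:2610.22090 (2026).

\bibitem{Ll} N.~G.~Lloyd, \emph{Degree Theory}, Cambridge University Press, 1978.

\bibitem{MS} B.~Muha, S.~Schwarzacher, Existence and regularity of weak solutions for a fluid interacting with a non-linear shell in three dimensions, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 39 (2022).

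\bibitem{SS} S.~Schwarzacher, P.~Su, Existence of strong solutions for a perfect elastic beam interacting with Navier-Stokes equations, arXiv:2308.04253 (2023).

\bibitem{TW} K.~Tawri, N.~Ward, Finite-time contact in fluid-elastic structure interaction: Navier-slip coupling condition, arXiv:2604.06362 (2026).

\end{thebibliography}

\end{document}
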